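\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}.}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Domains of attraction and logarithmic phase of wavefronts\\ for delayed monostable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $u_t(t,x)=u_{xx}(t,x)-u(t,x)+g(u(t-h,x))$, $h>0$, with an increasing monostable birth function $g$ which need not be concave or subtangential. For every admissible speed $c\ge c_*$, the minimal one included, we give a necessary and sufficient condition on a front-like initial function for the solution to converge in form to the wavefront of speed $c$. If $c>c_*$, the position of the front is found, up to $o(1)$, from the linearised equation. If $c_*$ is linearly determined and the initial function is steep, the solution converges to the minimal wavefront shifted by $\frac{3}{2\lambda_*}\ln t+{\rm const}$ or by $\frac{1}{2\lambda_*}\ln t+{\rm const}$, according to the decay of that wavefront. As an application, we locate the leading edge for subtangential non-monotone models such as Nicholson's blowflies equation.
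\end{abstract}

\section{Introduction and main results}

Let $h>0$ and $\Pi_0=[-h,0]\times\R$. By an initial function we mean a continuous function $w_0:\Pi_0\to\R_+$, locally H\"older continuous in $x$ uniformly in $s$, such that
\begin{description}
\item[$(IC1)$] $w_0$ is bounded;
\item[$(IC2)$] $\liminf_{x\to+\infty}\min_{s\in[-h,0]}w_0(s,x)>0$.
\end{description}
Nothing is assumed at $x=-\infty$. We ask which initial functions make the solution of
\begin{equation}\label{e1}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+g(u(t-h,x)),\quad t>0,\ x\in\R,\qquad u|_{\Pi_0}=w_0,
\end{equation}
approach a given wavefront, that is, a positive solution $\phi(x+ct)$ with $\phi(-\infty)=0$, $\phi(+\infty)=\kappa$. Our hypothesis on $g:\R_+\to\R_+$ is that of the main theorem of Solar and Trofimchuk \cite{ST16}:

\smallskip\noindent{\bf(H)} $g$ is strictly increasing, has a Lipschitz constant $L$, and has exactly two fixed points, $0$ and $\kappa>0$. It is $C^1$-smooth near them, $r:=g'(0)>1>g'(\kappa)$, and $|g'(u)-r|\le Cu^\theta$ near $0$ for some $\theta\in(0,1]$.

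\smallskip
The function $e^{\lambda x+\mu t}$, $\lambda>0$, solves the linearised equation
\begin{equation}\label{lin}
v_t(t,x)=v_{xx}(t,x)-v(t,x)+rv(t-h,x)
\end{equation}
when $\mu=\mu(\lambda)$ is the real root of $\mu=\lambda^2-1+re^{-\mu h}$. Put $\rho(\lambda)=re^{-\mu(\lambda)h}$ and $c(\lambda)=\mu(\lambda)/\lambda$. Then $\mu'=2\lambda/(1+\rho h)$ and $\mu''>0$. The function $c(\lambda)$ decreases on an interval $(0,\lambda_\#)$, where $\mu'(\lambda)<c(\lambda)$, and increases on $(\lambda_\#,\infty)$. For $c\ge c_\#:=c(\lambda_\#)$, let $\lambda_1(c)\le\lambda_2(c)$ be the roots of $c(\lambda)=c$.

By \cite[Proposition 1 and Theorems 1.1, 1.2, 1.4]{TPT}, there is $c_*\ge c_\#$ such that a wavefront $\phi_c$ exists exactly for $c\ge c_*$. It is unique up to translation, and $\phi_c'>0$. We write $\lambda_*=\lambda_1(c_*)$ and choose the translation so that, for some $\varsigma>0$ and $z\to-\infty$,
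\begin{equation}\label{as}
\phi_c(z)=\begin{cases}
e^{\lambda_1(c)z}+O(e^{(\lambda_1(c)+\varsigma)z}),&c>c_*,\\
e^{\lambda_2(c)z}+O(e^{(\lambda_2(c)+\varsigma)z}),&c=c_*>c_\#\quad\mbox{(pushed front)},\\
A_*|z|^je^{\lambda_*z}+O(e^{(\lambda_*+\varsigma)z}),&c=c_*=c_\#,
\end{cases}
\end{equation}
where $A_*>0$ and $j\in\{0,1\}$. These formulas can be differentiated twice. (For the remainder in the last line, see \cite[Proposition 7.1]{MP} and \cite[Section 1]{ST15}.) We say that $u$ \emph{converges in form} to $\phi_c$ if, for some function $m$,
\begin{equation}\label{form}
\lim_{t\to+\infty}\sup_{x\in\R}|u(t,x)-\phi_c(x+m(t))|=0.
\end{equation}

The known sufficient conditions for (\ref{form}) are restrictive. For $c>c_*$, Theorem 1 of \cite{ST16}, which extends \cite{WLR}, requires $w_0(s,x)\sim Ae^{\lambda_1(c)(x+cs)}$ at $-\infty$. In \cite{ST22} the amplitude $A$ may depend on $s$, provided that the remainder is exponentially smaller and that $c$ is suitably related to a global Lipschitz constant of the reaction. A pushed front attracts the data bounded by $Ce^{\nu x}$ with $\nu>\lambda_*$, see \cite{ST15}. For $c=c_*=c_\#$, the stability theorems \cite{MOZ,ST16} concern subtangential $g$ (that is, $g(u)\le ru$) and data which already decay like the critical wavefront. The behaviour of the solution with Heaviside data was left open in \cite{ST15}, and Benguria and Solar \cite{BS} stated its logarithmic lag as an open problem. To our knowledge, neither question has been answered since.

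Our main result describes the domain of attraction of every wavefront. It uses only the mass of the tail of $w_0$,
$$
M(x)=\int_{-\infty}^x\bar w_0(y)\,dy\in[0,+\infty],\qquad \bar w_0(y)=w_0(0,y)+\int_{-h}^0w_0(s,y)\,ds,
$$
with the convention $\ln0=-\infty$. We also set $\eta_\nu(z)=\min\{e^{\nu z},1\}$.

\begin{theorem}\label{T1}
Assume {\bf(H)}, $(IC1)$ and $(IC2)$.
\begin{itemize}
\item[A.] The solution of (\ref{e1}) converges in form to $\phi_{c_*}$ if and only if
\begin{equation}\label{cA}
\liminf_{x\to-\infty}\frac{\ln M(x)}{x}\ge\lambda_*.
\end{equation}
\item[B.] It converges in form to $\phi_c$, $c>c_*$, if and only if
\begin{equation}\label{cB}
\lim_{x\to-\infty}\frac{\ln M(x)}{x}=\lambda_1(c).
\end{equation}
In this case one can take $m(t)=-\min\{x:v(t,x)=1\}$ for large $t$, where $v$ solves (\ref{lin}) for $t>3h$ and equals $u$ for $t\in[2h,3h]$. If $w_0\le C_\nu e^{\nu x}$ for all $\nu\in(0,\lambda_1(c))$, then $v$ may be replaced by the solution of (\ref{lin}) with the initial function $w_0$.
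\end{itemize}
In both cases $m(t)/t\to c$, and $m$ can be chosen so that, for every $\nu\in(0,\lambda_1(c))$,
\begin{equation}\label{wt}
\lim_{t\to+\infty}\sup_{x\in\R}\frac{|u(t,x)-\phi_c(x+m(t))|}{\eta_\nu(x+m(t))}=0.
\end{equation}
\end{theorem}

The waiting time $3h$ allows diffusion to flatten tall thin peaks of $w_0$, on which $g$ does not act linearly. For purely exponential tails we obtain the following answer to the speed selection problem.

\begin{corollary}\label{C1}
Assume in addition that $w_0(s,x)e^{-\lambda x}\to A(s)$ as $x\to-\infty$, uniformly in $s$, where $\lambda>0$ and $A\not\equiv0$. If $\lambda\ge\lambda_*$, then $u$ converges in form to $\phi_{c_*}$. If $\lambda<\lambda_*$, then (\ref{wt}) holds with $c=c(\lambda)$, $\nu=\lambda$ and
$$
m(t)=ct+\frac{\ln A_\infty}{\lambda},\qquad A_\infty=\frac{A(0)+\rho(\lambda)\int_{-h}^0A(s)e^{-\lambda cs}ds}{1+\rho(\lambda)h}.
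$$
\end{corollary}

The case $A(s)=Ae^{\lambda cs}$, $\lambda<\lambda_*$, is \cite[Theorem 1]{ST16}. An averaging formula of this kind for the phase was first found in \cite{ST22}, under the additional assumptions mentioned above.

For steep data, the position of a pushed front is $m(t)=c_*t+{\rm const}+o(1)$, by \cite{ST15}. Our second theorem settles the remaining case.

\begin{theorem}\label{T2}
Assume {\bf(H)}, $(IC1)$, $(IC2)$ and $c_*=c_\#$, and let $j$ be as in (\ref{as}). Suppose that $w_0(s,x)\le C|x|^{-a}e^{\lambda_*x}$ for $x\le-1$, where $a>j+1$. Then there is $x_\infty\in\R$ such that (\ref{form}) and (\ref{wt}) hold with $c=c_*$ and
$$
m(t)=c_*t-\frac{2j+1}{2\lambda_*}\ln t+x_\infty.
$$
If $g(u)\le ru$ for all $u\ge0$, then $c_*=c_\#$ and $j=1$.
\end{theorem}

Heaviside data are covered by restarting the solution at $t=2h$. Thus Theorem \ref{T2} answers the questions of \cite{ST15,BS} for increasing $g$. The lag of the leading edge does not require monotonicity:

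\begin{corollary}\label{C2}
Let $g$ satisfy {\bf(H)} except for monotonicity, be bounded, and let $0<g(u)\le ru$ for $u>0$. Let $w_0$ satisfy $(IC1)$, $(IC2)$ and $w_0\le C|x|^{-a}e^{\lambda_\#x}$ for $x\le-1$, where $a>2$. Then, for every sufficiently small $\delta>0$,
$$
\min\{x:u(t,x)=\delta\}=-c_\#t+\frac{3}{2\lambda_\#}\ln t+O(1),\qquad t\to+\infty.
$$
\end{corollary}

This applies to Nicholson's equation, $g(u)=pue^{-u}$, for all $p>1$ and $h>0$. Three things are not done here. We give no rates of convergence, whereas \cite{MOZ,ST22} do for their classes of data. We do not prove convergence for non-monotone $g$. Finally, we do not compute $m(t)-c_*t$ for the data satisfying (\ref{cA}) which are not steep.

Without delay and for KPP nonlinearities, Theorems \ref{T1} and \ref{T2} are due to Bramson \cite{Br}; see also \cite{Lau,U}. Still for $h=0$, the alternative between the coefficients $3/2$ and $1/2$ was established by Giletti \cite{Gi} and by An, Henderson and Ryzhik \cite{AHR}. Logarithmic corrections for KPP-type models with non-local terms were obtained in \cite{Gr,FRZ}.

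The main obstacle for $h>0$ is that one cannot rely on counting the intersections of two solutions, an idea which goes back to \cite{KPP}. Lemma \ref{steep} provides a substitute which is exact only up to a constant factor: a chain of points where $u$ is small is thickened, by the Harnack inequality, into a wall which the delay cannot jump over. This bounds the tail of $u$ relative to its own front, without any knowledge of where the front is. A ratio lemma, in the spirit of the ratio limit theorems for random walks \cite{CE}, and the sliding method \cite{BN} then identify all limits of $u$. For Theorem \ref{T2} we adapt to the delay the analysis at the diffusive scale of \cite{HNRR,NRR} and the matching of inner and outer barriers of \cite{Gi}.

Sections \ref{S2} and \ref{S3} contain auxiliary estimates and a rigidity result. Convergence to the minimal wavefront is established in Section \ref{S4}. Theorem \ref{T1} (with Corollary \ref{C1}) and Theorem \ref{T2} (with Corollary \ref{C2}) are proved in Sections \ref{S5} and \ref{S6}, respectively.

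\section{Super- and sub-solutions: basic estimates}\label{S2}

Below, $C$ and $\gamma$ denote positive constants which may change from line to line, $\Gamma(t,x)$ is the heat kernel, and $w^h(t,x)=w(t-h,x)$. We put $g(u)=ru$ for $u<0$ and
$$
\cN w=w_t-w_{xx}+w-g(w^h),\qquad \cL w=w_t-w_{xx}+w-rw^h.
$$
A super-solution satisfies $\cN w\ge0$, and a sub-solution $\cN w\le0$. All functions considered grow at most exponentially in $x$. The comparison principle \cite[Lemma 1]{ST16} is proved by the method of steps and the Phragm\'en--Lindel\"of principle \cite{PW}. The same proof applies to $\cL$. It also applies to domains with a continuous lateral boundary, if the ordering is known on that boundary and at the delayed points lying outside the domain. The differential inequalities are needed only where the ordering fails.

From {\bf(H)} we have, for $p,q\ge0$ and $\vartheta\in[0,\theta]$,
\begin{equation}\label{g}
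|g(p+q)-g(p)-rq|\le Cq(p+q)^\theta,\qquad |g(q)-rq|\le Cq^{1+\vartheta}.
\end{equation}
The expression $\omega-\nu^2+1-re^{-\omega h}$ vanishes at $\omega=\mu(\nu)$, and its derivative in $\omega$ exceeds $1$. Hence
\begin{equation}\label{exp}
\cL e^{\nu(x+m(t))}\ge\nu(c_1-c(\nu))e^{\nu(x+m(t))}\quad\mbox{if } m'\ge c_1\ge c(\nu),
\end{equation}
and the opposite inequality holds if $m'\equiv c_1\le c(\nu)$. If $W\ge0$ is bounded and $W_t-W_{xx}+W\ge0$, then
\begin{equation}\label{pos}
W(t,\cdot)\ge e^{-\tau}\Gamma(\tau,\cdot)*W(t-\tau,\cdot),\qquad\tau>0.
\end{equation}
Comparison with spatially constant solutions gives $\limsup_{t\to\infty}\sup_xu\le\kappa$. By parabolic estimates, each sequence of translates $u(t_n+t,x_n+x)$, $t_n\to\infty$, has a subsequence converging locally uniformly to an entire solution with values in $[0,\kappa]$.

We shall use that $c_*$ is the spreading speed \cite{LZ}, \cite[Proposition 1.2]{ST15}:

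\smallskip\noindent{\bf(S)} If a solution has an initial function with values in $[0,\kappa]$ which is not identically zero at $s=0$, then its minimum over $|x|\le c't$ tends to $\kappa$, for each $c'\in(0,c_*)$. Here $(IC2)$ is not required.

\begin{lemma}\label{har}
For each $R\ge2$ there is $C$ such that $u(s,y)\le Cu(t,x)$ whenever $s\ge h+1$, $2\le t-s\le R$ and $|x-y|\le R$.
\end{lemma}
\begin{proof}
Duhamel's formula gives
$$
u(s,y)\le(\Gamma(1)*u(s-1))(y)+L\int_0^1(\Gamma(\tau)*u(s-\tau-h))(y)\,d\tau.
$$
For $\tau\le1$ and $2\le\tau'\le R+h+1$ we have $\Gamma(\tau,y-\cdot)\le C\tau^{-1/2}\Gamma(\tau',x-\cdot)$. Also, $(\Gamma(\tau')*u(t-\tau'))(x)\le e^{\tau'}u(t,x)$ by (\ref{pos}). Take $\tau'=t-s+1$ in the first term and $\tau'=t-s+\tau+h$ in the second.
\end{proof}

\begin{lemma}\label{spr}
(a) Given $\delta,\eps>0$ and $c'\in(0,c_*)$, there is $T$ such that $u(t,y)\ge\delta$, $t\ge h+1$, implies $u(t+s,x)\ge\kappa-\eps$ for $s\ge T$, $|x-y|\le c's$.

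(b) $u(t,x)\to\kappa$ as $t\to\infty$, uniformly on each half-line $x\ge x_0$.

(c) Suppose that $|m(t+s)-m(t)|\le C_0$ and $u(t,-m(t))\ge\delta>0$ for $t\ge t_0\ge h+1$, $s\in[0,1]$. Then $u(t,x)\to\kappa$ as $t\to\infty$ and $x+m(t)\to+\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{har}, $u\ge\delta/C$ on $[t+2,t+2+h]\times[y-1,y+1]$, so (a) follows from {\bf(S)}. By $(IC2)$ and (\ref{pos}), $\inf_{x\ge x_0}u(h+1,x)>0$, so (a) implies (b). For (c), take $T\ge2C_0/c_*$ from (a) with $c'=c_*/2$. If $-m(t-T)\le x\le-m(t_0)$, then $|x+m(t')|\le C_0$ for some $t'\in[t_0,t-T]$, and hence $u(t,x)\ge\kappa-\eps$. Since $m(t)-m(t-T)$ is bounded, (b) completes the proof.
\end{proof}

The next lemma takes the place of subtangency. Super-solutions made of a slower wavefront and an exponential term were used in \cite{TPT}.

\begin{lemma}\label{bar}
Let $0<\nu<\nu'<\lambda_*$, $\nu'\le(1+\theta)\nu$ and $c_1>c(\nu')$. There is $K$ with the following property. Suppose that, on some time interval, $m'\ge c_1$, $v\ge0$, $\cL v=0$, and $v\le e^{\nu(x+m(t))}$ wherever $x+m(t)\le0$. Then there is a super-solution $\bar v$ on this interval with $v\le\bar v\le v+Ke^{\nu(x+m(t))}$.

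In particular, for $\nu\in(0,\lambda_*)$ and $E=Be^{\nu(x+c(\nu)t)}$, $B>0$, there is a super-solution $\bar E$ with $E\le\bar E\le K_\nu E$, where $K_\nu$ does not depend on $B$.
\end{lemma}
\begin{proof}
Let $c'=c(\nu')>c_*$, $\phi=\phi_{c'}$, $\zeta=x+m(t)+a$ and $\bar v=v+\phi(\zeta)$. Put $p=\phi(\zeta-c'h)$. Since $\zeta^h\le\zeta-c'h$,
$$
\cN\bar v\ge(c_1-c')\phi'(\zeta)-[g(p+v^h)-g(p)-rv^h].
$$
If $p\le\kappa$ is close to $\kappa$, then $g(p+q)-g(p)\le q$ for all $q\ge0$. Indeed, $g'<1$ near $\kappa$, while $g(p+q)\le p+q$ and $g(p)\ge p$ when $p+q\ge\kappa$. So the bracket is non-positive for $\zeta\ge b$, with $b$ independent of $a$. For $\zeta\le b\le a$ we have $v^h\le e^{-\nu a}e^{\nu\zeta}$ and $p\le Ce^{\nu\zeta}$. By (\ref{g}), the bracket is then at most $Ce^{-\nu a}e^{(1+\theta)\nu\zeta}$, whereas $\phi'(\zeta)\ge C^{-1}e^{\nu'\zeta}$ by (\ref{as}). Thus $\cN\bar v\ge0$ for large $a$. Finally, $\phi(\zeta)\le Ce^{\nu\zeta}$ on $\R$.
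\end{proof}

The method of steps gives the solution of (\ref{lin}) with initial time $0$ in the form
\begin{equation}\label{rep}
v(t)=k(t)*v(0)+r\int_0^hk(t-s)*v(s-h)\,ds,\qquad k(t,x)=\sum_{\tau=t-nh>0}\frac{(r\tau)^n}{n!}e^{-\tau}\Gamma(\tau,x),
\end{equation}
where $n=0,1,2,\dots$. For $\lambda>0$, $\mu=\mu(\lambda)$ and $\rho=\rho(\lambda)$, completing the square yields
\begin{equation}\label{tilt}
e^{-\lambda x-\mu t}k(t,x)=\sum_{\tau=t-nh>0}\pi_n(\tau)\,\Gamma(\tau,x+2\lambda\tau),\qquad\pi_n(\tau)=\frac{(\rho\tau)^n}{n!}e^{-\rho\tau}.
\end{equation}
For the term with $n=\lfloor\rho t/(1+\rho h)\rfloor$ we have $n-\rho\tau=O(1)$ and $2\lambda\tau=\mu'(\lambda)t+O(1)$. By Stirling's formula, for large $t$,
\begin{equation}\label{klow}
k(t,x)\ge\frac1{Ct}\exp\Big(\lambda x+\mu t-C\frac{(x+\mu'(\lambda)t)^2}{t}\Big).
\end{equation}

\begin{lemma}\label{ini}
For $t\in[2h,3h]$ and $x\in\R$,
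\begin{equation}\label{two}
C^{-1}\int_{x-2}^{x+2}\bar w_0(y)\,dy\le u(t,x)\le C\int_\R e^{-(x-y)^2/12h}\,\bar w_0(y)\,dy.
\end{equation}
The same is true for the solution of (\ref{lin}) with the initial function $w_0$. If $0<\nu<\lambda_*$ and $\nu<\liminf_{x\to-\infty}x^{-1}\ln M(x)$, then $u\le C_\nu e^{\nu(x+c(\nu)t)}$ for all $t\ge2h$.
\end{lemma}
\begin{proof}
The lower bound follows from Duhamel's formula, because $g(w_0)\ge w_0/C$. For the upper bound, compare $u$ with the solution (\ref{rep}) in which $r$ is replaced by $L$. For times in $[h,3h]$, the term $n=0$ of the kernel has $\tau\ge h$, and the other terms contain the factor $\tau^n$. So the kernel is at most $Ce^{-x^2/12h}$. Under the last assumption $\int e^{-\nu y}\bar w_0\,dy<\infty$. Hence $u\le Ce^{\nu x}$ for $t\in[2h,3h]$, and Lemma \ref{bar} applies.
\end{proof}

\section{Ratio lemma and rigidity of transition fronts}\label{S3}

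\begin{lemma}\label{rat}
Let $\lambda>0$, $\mu=\mu(\lambda)$, $T_i\to\infty$, and let $v_i\ge0$ solve (\ref{lin}) for $t>-T_i$. Suppose that, for each $\eps>0$ and all large $i$,
$$
v_i(t,y)\le e^{\lambda y+\mu t+\eps(T_i+|y|)}\ \mbox{ on }[-T_i-h,-T_i]\times\R,\qquad v_i(0,0)\ge e^{-\eps T_i}.
$$
Then $v_i(t,x)/v_i(0,0)\to e^{\lambda x+\mu t}$ in $C^1_{loc}(\R^2)$.
\end{lemma}
\begin{proof}
We omit the index $i$. By (\ref{rep}) and (\ref{tilt}),
$$
\tilde v(t,x):=e^{-\lambda x-\mu t}v(t,x)=\sum_n\iint\pi_n(\tau)\Gamma(\tau,\xi)\,f(s,y)\,dy\,d\Sigma(s),
$$
where $\tau=t-s-nh>0$ and $\xi=x-y+2\lambda\tau$. Here $\Sigma$ is the sum of the unit mass at $-T$ and the Lebesgue measure on $[-T,-T+h]$, and $0\le f\le Ce^{\eps(T+|y|)}$.

Fix $R$ and a small $\delta>0$, and let $|t|,|x|\le R$. Call $(n,s,y)$ good if $|n-\rho\tau|\le\delta T$ and $|\xi|\le\delta T$ at $(t,x)=(0,0)$. For good triples, $\tau\ge T/(2+2\rho h)$. The derivatives of $\ln(\pi_n\Gamma)$ in $x$ and $t$ are
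$$
-\frac{\xi}{2\tau}\qquad\mbox{and}\qquad\frac n\tau-\rho-\frac1{2\tau}+\frac{\xi^2}{4\tau^2}-\frac{\lambda\xi}{\tau},
$$
so they are $O(\delta)$. Hence the good part of $\tilde v(t,x)$ equals $e^{O(\delta R)}$ times the good part of $\tilde v(0,0)$.

For any other triple, either $|n-\rho\tau|\ge\delta T/2$ or $|\xi|\ge\delta T/2$. In the first case $\pi_n(\tau)\le e^{-\gamma T}$, by the Chernoff bound for the Poisson distribution. In the second case we integrate over a Gaussian tail, with $\tau\le2T$. There are $O(T)$ values of $n$, and $|y|\le|\xi|+CT$. Thus the remaining part of $\tilde v$ is at most $e^{-\gamma T}$, with $\gamma=\gamma(\delta)>0$, once $\eps$ is small. This is $o(\tilde v(0,0))$. Since $\delta$ is arbitrary, we have locally uniform convergence, and interior parabolic estimates give convergence of the derivatives.
\end{proof}

The following notion is a variant of that introduced in \cite{BH}.

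\begin{definition}
An entire solution $U:\R^2\to(0,\kappa]$ is a \emph{transition front of speed $c$}, with position $Y:\R\to\R$, if $U(t,Y(t)+z)$ tends to $0$ as $z\to-\infty$ and to $\kappa$ as $z\to+\infty$, uniformly in $t$, and if for each $\eps>0$
\begin{equation}\label{Y}
|Y(t)-Y(s)+c(t-s)|\le\eps|t-s|+C_\eps,\qquad t,s\in\R.
\end{equation}
\end{definition}

Applying (\ref{pos}) to $U$ and to $\kappa-U$, we see that, for every $B$,
\begin{equation}\label{sep}
\inf_{t\in\R,\ z\ge-B}U(t,Y(t)+z)>0,\qquad\sup_{t\in\R,\ z\le B}U(t,Y(t)+z)<\kappa.
\end{equation}

\begin{proposition}\label{rig}
Let $U$ be a transition front of speed $c=c(\lambda)$. Suppose that $z^{-1}\ln U(t,Y(t)+z)\to\lambda$ as $z\to-\infty$, uniformly in $t$. Then $U(t,x)=\phi_c(x+ct+a)$ for some $a\in\R$.
\end{proposition}
\begin{proof}
\step{Step I} We claim that, locally uniformly in $(s,y)$,
\begin{equation}\label{rl}
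U(t+s,x+y)/U(t,x)\to e^{\lambda(y+cs)}\qquad\mbox{as } x-Y(t)\to-\infty.
\end{equation}
Take a sequence of such points. After translations, which do not change the constants in our assumptions, these points are $(0,z_i)$, with $Y(0)=0$ and $z_i\to-\infty$. Let $T_i=\beta|z_i|$, and let $v_i$ solve (\ref{lin}) for $t>-T_i$, with $v_i=U$ on $[-T_i-h,-T_i]$. For every $\eps\in(0,\lambda)$ we have $U\le C_\eps e^{(\lambda-\eps)(x-Y(t))}$ on $\R^2$. By (\ref{g}), $|\cL(U-v_i)|\le Ce^{\nu(x-Y(t))}$ with $\nu=(1+\theta/2)\lambda$. Then (\ref{exp}) and (\ref{Y}) give $|U-v_i|\le Ce^{\nu x+KT_i}$ for $|t|\le T_i$, where $K$ does not depend on $\beta$.

Fix $\beta<(\nu-\lambda)/K$. On bounded neighbourhoods of $(0,z_i)$, this error is negligible compared with $U(0,z_i)=e^{\lambda z_i+o(|z_i|)}$. The functions $e^{-\lambda z_i}v_i(t,z_i+x)$ satisfy the assumptions of Lemma \ref{rat}, and (\ref{rl}) follows.

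\step{Step II} Fix $\tau\in\R$ and $\sigma_0>c\tau$. For $\sigma\ge\sigma_0$ put $W_\sigma(t,x)=U(t,x+\sigma)-U(t+\tau,x)$, and write $z=x-Y(t)$. By (\ref{rl}), there is $B_1$ such that, for $z\le-B_1$, we have $U(t,x+1)>U(t,x)$ and $W_\sigma>0$ for $\sigma\in[\sigma_0,\sigma_0+1]$. Choose $B\ge B_1$ so that, for $z\le-B$, the value $U(t+\tau,x)$ is below the infimum of $U$ over $\{z\ge-B_1\}$. Considering separately $z+\sigma\le-B_1$ and $z+\sigma\ge-B_1$, we find that $W_\sigma>0$ for $z\le-B$ and all $\sigma\ge\sigma_0$. Enlarge $B$ so that, for $z\ge B$ and $\sigma\ge\sigma_0$, the values $U(t-h,x+\sigma)$ and $U(t+\tau-h,x)$ lie in a neighbourhood of $\kappa$ where $0\le g'\le q<1$.

If $W_\sigma\ge0$ for $|z|\le B$, then $W_\sigma\ge0$ everywhere. Indeed, let $S=\sup\max\{-W_\sigma,0\}$. Where $W_\sigma<0$ we have $z>B$, so $(\partial_t-\partial_x^2+1)(-W_\sigma)\le qS$. Thus $-W_\sigma\le qS+\kappa e^{t_0-t}$ for all $t_0<t$, whence $S\le qS$ and $S=0$.

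By (\ref{sep}), it follows that $W_\sigma\ge0$ for all large $\sigma$. Let $\sigma_*\ge\sigma_0$ be the least number such that $W_\sigma\ge0$ for all $\sigma\ge\sigma_*$. By (\ref{rl}) and (\ref{sep}), $W_{\sigma_*}$ has a positive lower bound on some strip $-B_2-1\le z\le-B_2$. By (\ref{pos}), it then has a positive lower bound on $|z|\le B$. Since $U_x$ is bounded, $\sigma_*>\sigma_0$ is impossible.

Letting $\sigma_0\to c\tau$, we get $U(t+\tau,x)\le U(t,x+c\tau)$. This holds for both $\tau$ and $-\tau$, so it is an equality. Hence $U$ is a wavefront of speed $c$.
\end{proof}

\section{Steepness lemma and convergence to the minimal wavefront}\label{S4}

In this section we assume (\ref{cA}). By Lemmas \ref{spr} and \ref{ini}, $X(t)=\min\{x:u(t,x)\ge\kappa/2\}$ is well defined for large $t$.

\begin{lemma}\label{steep}
For each $\nu\in(0,\lambda_*)$ there are $C_\nu,T_\nu$ such that
\begin{equation}\label{st}
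u(t+s,x)\le C_\nu e^{\nu(x-X(t)+c(\nu)s)},\qquad t\ge T_\nu,\ s\ge0,\ x\in\R.
\end{equation}
\end{lemma}
\begin{proof}
\step{Step I (a sub-solution)} Fix $\sigma\in(0,\theta\nu]$ with $\nu+\sigma<\lambda_*$. By the strict convexity of $\mu$, there is $c_1$ such that
\begin{equation}\label{c1}
0<\frac{\mu(\nu+\sigma)-\mu(\nu)}{\sigma}<c_1<\frac{\mu(\lambda_*)-\mu(\nu)}{\lambda_*-\nu}<c_*<c(\nu).
\end{equation}
For small $\delta\in(0,\kappa/2)$ and large $t_1$, let $x_1=\min\{x:u(t_1,x)\ge\delta\}$. By Lemma \ref{spr}(a), $x_1\le-(c_*-o(1))t_1$. No constant below depends on $t_1$. Put
$$
E=e^{\nu(x-x_1+c(\nu)(t-t_1))},\qquad F=e^{\sigma(x-x_1+c_1(t-t_1))},\qquad\psi=2\delta E(2-F).
$$
On the set $\{\psi>0,\ t\le t_1\}$ we have $F<2$, $E\le F^{\nu/\sigma}$ and $0<\psi^h\le4\delta E$. In particular, $\psi$ is bounded there and $E^\theta\le CF$. By (\ref{exp}) and (\ref{c1}), $\cL(EF)\ge\gamma EF$. So on this set
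$$
\cN\psi\le-2\delta\gamma EF+C(\delta E)^{1+\theta}\le0,
$$
if $\delta$ is small enough. We fix such a $\delta$. The function $W=\psi-u$ is positive at $(t_1,x_1)$, and $W_t-W_{xx}+W\le L\max\{W^h,0\}$ wherever $W>0$, $t\le t_1$.

\step{Step II (a chain)} A chain is a finite sequence of points of $\{W>0\}$ which starts at $(t_1,x_1)$, and in which each step decreases $t$ by an amount in $(0,h+1]$ and changes $x$ by at most $1$. We claim that some chain reaches $\{t\le t_0\}$, where $t_0=3h+3$.

Suppose not. Let $S\in(0,\infty)$ be the supremum of $Z=e^{-Lt}W$ over the endpoints of all chains, and let $(t',x')$ be such an endpoint. Every point of $[t'-h-1,t')\times[x'-1,x'+1]$ where $W>0$ is also an endpoint. So $Z\le S$ on the closure of this rectangle. Consequently $Z_t-Z_{xx}+(1+L)Z\le LS$ at the points of $Q=(t'-1,t']\times(x'-1,x'+1)$ where $Z>0$. The function
$$
S\Big(1-\frac{(t-t'+1)(1-(x-x')^2)}{4+L}\Big)
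$$
satisfies the opposite inequality and equals $S$ on the parabolic boundary of $Q$. Hence $Z(t',x')\le S(1-1/(4+L))$ for every endpoint, a contradiction.

\step{Step III (a wall)} Join the points of such a chain by segments. This gives a continuous graph $x=\Upsilon(t)$, $t\in[t_0,t_1]$, which lies in the half-plane $\{F<2\}$ and has $\Upsilon(t_1)=x_1$. At the vertices, $u<\psi\le4\delta E$. Apply Lemma \ref{har} at the later endpoint of each segment. For $\tilde u(t,x)=u(t-2,x)$ and some $B\ge1$, we obtain
\begin{equation}\label{wall}
\tilde u(s,\Upsilon(t))\le BE(s,\Upsilon(t)),\qquad t\in[t_0,t_1],\ s\in[t-h,t].
\end{equation}
Next, by (\ref{c1}) and $\mu(\lambda_*)=\lambda_*c_*$, we can fix $\nu'\in(\nu,\lambda_*)$ with $(\nu'-\nu)c_1<\nu'c_*-\mu(\nu)$. Let $t\in[t_0-h,t_0]$ and $x\le\Upsilon(t_0)$, so that $x\le x_1+c_1t_1+C$. By Lemma \ref{ini}, $\tilde u\le Ce^{\nu'x}$ there, and therefore
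$$
\ln(\tilde u/E)\le\nu'x_1+(\nu'-\nu)c_1t_1+\mu(\nu)t_1+C\le0
$$
for large $t_1$.

Let $\Omega=\{t_0<t\le t_1,\ x<\Upsilon(t)\}$. If $(t,x)\in\Omega$, then by the intermediate value theorem the point $(t-h,x)$ lies in $\Omega$, or in the initial region just considered, or on one of the vertical segments in (\ref{wall}). So we can compare $\tilde u$ in $\Omega$ with the super-solution which Lemma \ref{bar} associates with $BE$. This gives $\tilde u\le CE$ in $\Omega$.

\step{Step IV} Each point with $t\in[t_1-h,t_1]$ and $x\le x_1$ lies in $\Omega$ or on a segment in (\ref{wall}). Since $u$ is bounded, $\tilde u\le CE$ on the whole strip $[t_1-h,t_1]\times\R$. By Lemma \ref{bar}, $\tilde u\le CE$ for all $t\ge t_1$. Lemma \ref{spr}(a) provides $T$, independent of $t_1$, with $X(t_1+T)\le x_1$. This proves (\ref{st}) for $t=t_1+T$.
\end{proof}

\begin{lemma}\label{past}
Let $c(\nu)<c_1$. There is $\delta>0$ with the following property. Let $U\ge0$ be an entire solution, and let $\psi\le\delta$ be continuous for $t\le t_1$. Suppose that $\psi$ is smooth with $\cN\psi\le0$ wherever $\psi>U$, and that $\psi-U\le e^{\nu(x+c_1t)+o(|t|)}$ as $t\to-\infty$, uniformly in $x$. Then $\psi\le U$ for $t\le t_1$.
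\end{lemma}
\begin{proof}
Take $c_2\in(c(\nu),c_1)$ and $E=e^{\nu(x+c_2t)}$. By (\ref{exp}), $\cL E\ge\eps E^h$ for some $\eps>0$. Choose $\delta$ so that $g'\le r+\eps$ on $[0,\delta]$. Where $W=\psi-U>0$, we have $W_t-W_{xx}+W\le(r+\eps)\max\{W^h,0\}$. Thus, for $t\ge t_0$, $W/E$ is bounded by the supremum of $\max\{W/E,0\}$ over $[t_0-h,t_0]\times\R$. This supremum tends to $0$ as $t_0\to-\infty$.
\end{proof}

\begin{proposition}\label{min}
Condition (\ref{cA}) implies (\ref{wt}) with $c=c_*$ and $m(t)=-X(t)+\phi_{c_*}^{-1}(\kappa/2)$.
\end{proposition}
\begin{proof}
\step{Step I} By (\ref{st}), $X(t+s)\ge X(t)-c(\nu)s-C$ for $s\ge0$ and large $t$. By Lemma \ref{spr}(a), $X(t+s)\le X(t)-c's$ for $c'<c_*$ and large $s$. Together these show that $X$ satisfies (\ref{Y}) with $c=c_*$, for $t,s\ge T_\eps$. In particular, Lemma \ref{spr}(c) applies to $-X$.

Let $U$ be the limit of a sequence $u(t_n+t,X(t_n)+x)$, $t_n\to\infty$, and let $Y(t)=\limsup_n(X(t_n+t)-X(t_n))$. Then $U$ is a transition front of speed $c_*$, $U(0,0)=\kappa/2$, and
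\begin{equation}\label{up}
U(t,x)\le C_\nu e^{\nu(x-Y(t))}\quad\mbox{on }\R^2
\end{equation}
for each $\nu\in(0,\lambda_*)$. It suffices to show that $U$ is a wavefront of speed $c_*$. This gives locally uniform convergence, which (\ref{st}) and Lemma \ref{spr}(c) turn into (\ref{wt}). We shall apply Proposition \ref{rig} with $\lambda=\lambda_2:=\lambda_2(c_*)$.

\step{Step II (lower bound)} Let $\Lambda>\lambda_2$, $c_1\in(c_*,c(\Lambda))$ and $t_1\in\R$. Put $\zeta=x-Y(t_1)+c_1(t-t_1)-B$. By (\ref{Y}), we can fix $B$, independent of $t_1$, such that $U\ge\kappa/2$ for $\zeta\ge0$, $t\le t_1$. For small $\delta$, the function $\psi=\delta\min\{e^{\Lambda\zeta},1\}$ satisfies $\cN\psi\le-\gamma\psi+C\psi^{1+\theta}\le0$ for $\zeta<0$. Moreover, $\psi\le\delta e^{\lambda_\#\zeta}$. Lemma \ref{past} with $\nu=\lambda_\#$ gives
$$
U(t_1,Y(t_1)+z)\ge\delta e^{\Lambda(z-B)},\qquad z\le0.
$$
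If $c_*=c_\#$, then $\lambda_2=\lambda_*$, and the proof is complete.

\step{Step III (pushed case)} Let $c_*>c_\#$. We must extend (\ref{up}) to all $\nu<\lambda_2$. Let $v_T$ solve (\ref{lin}) for $t>-T$, with $v_T=U$ on $[-T-h,-T]$. Suppose that (\ref{up}) holds with an exponent $\nu_0$, and let $\nu\in(\lambda_*,\lambda_2)\cap[\nu_0,(1+\theta)\nu_0]$. Choose $c_1\in(c(\nu),c_*)$. By (\ref{g}) and (\ref{Y}), for $-T<t\le t_1$,
$$
|\cL(U-v_T)|\le Ce^{\nu(x-Y(t_1)+c_1(t-t_1))}.
$$
By (\ref{exp}) we obtain, with $K$ independent of $T$,
\begin{equation}\label{vT}
|U-v_T|\le Ke^{\nu(x-Y(t))},\qquad t\ge-T.
\end{equation}
If $v_T\to0$ pointwise as $T\to\infty$, then (\ref{up}) holds with an exponent $\nu>\lambda_*$. Repeating (\ref{vT}) finitely many times, we then reach every $\nu<\lambda_2$.

Otherwise, along some sequence $T\to\infty$, $v_T$ has a positive limit at some point; the limit is finite by (\ref{vT}). By (\ref{up}) and (\ref{Y}), Lemma \ref{rat} applies at that point with $\lambda=\lambda_*$. So $v_T\to\alpha e^{\lambda_*z}$, where $z=x+c_*t$ and $\alpha>0$. Fix $\nu\in(\lambda_*,\lambda_2)$ with $\nu<(1+\theta)\lambda_*$, and put $\psi=\alpha e^{\lambda_*z}-K'e^{\nu z}$. For large $K'$, $\sup\psi$ is as small as we wish, and $\cN\psi\le0$ where $\psi>0$, by (\ref{g}) and (\ref{exp}). By (\ref{vT}), $\psi-U\le Ke^{\nu(x-Y(t))}=e^{\nu z+o(|t|)}$. Hence Lemma \ref{past} gives $\psi\le U$ on $\R^2$.

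Let $w$ be the solution with the initial function $\max\{\psi,0\}$. By comparison, $w(t,z-c_*t)$ is non-decreasing in $t$ and does not exceed $U(0,z)$. Its limit $\Phi(z)$ is the profile of a travelling solution of speed $c_*$. We have $\Phi(-\infty)=0$, and $\Phi(+\infty)=\kappa$ by {\bf(S)}. So $\Phi$ is a translate of $\phi_{c_*}$. But $\Phi\ge\psi$, which contradicts the second line of (\ref{as}).
\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{S5}

The sufficiency of (\ref{cA}) is Proposition \ref{min}. In the rest of the proof, $\lambda=\lambda_1(c)$ and $\mu=\mu(\lambda)=c\lambda$.

\begin{proof}[Sufficiency of (\ref{cB})]
Let $v$ be either of the two solutions of (\ref{lin}) named in the theorem. By Lemma \ref{ini}, $v\le C_\nu e^{\nu(x+c(\nu)t)}$ for all $\nu\in(0,\lambda)$, and $M_1(x)=\int_{-\infty}^xv(3h,y)\,dy$ satisfies (\ref{cB}).

\step{Step I (the linear solution)} Fix $\delta\in(0,c-\mu'(\lambda))$ and consider the cone $|x+ct|\le\delta t$. In it, $y_*=x+\mu'(\lambda)t$ is negative and of order $t$. For each $\eps>0$, the integral of $v(3h,\cdot)$ over $[(1+\eps)y_*,y_*]$ equals $e^{\lambda y_*+o(t)}$. From $v(t)\ge k(t-3h)*v(3h)$ and (\ref{klow}) we get $\ln v\ge\lambda x+\mu t-C\eps^2t-o(t)$. Together with the upper bounds, this gives $\ln v=\lambda x+\mu t+o(t)$ uniformly in the cone. Lemma \ref{rat}, applied at points of the cone with $T=t/2$, now shows that
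$$
v_x/v\to\lambda,\qquad v_t/v\to\mu\qquad\mbox{as }t\to\infty,\mbox{ uniformly in the cone}.
$$
To the left of the cone, for each $\nu\in(0,\lambda)$ and large $t$, we have $v\le e^{\nu(x+ct)-\gamma t}$. This follows from the upper bound with an exponent close to $\lambda$. Consequently $m(t)=ct+o(t)$, $m$ is $C^1$-smooth for large $t$, $m'(t)\to c$, and
\begin{equation}\label{vm}
v(t+s,z-m(t))\to e^{\lambda(z+cs)}\ \mbox{ locally uniformly},\qquad v\le e^{\nu(x+m(t))}\ \mbox{ for }x+m(t)\le0,
\end{equation}
the last inequality being valid for each $\nu\in(0,\lambda)$ and large $t$.

\step{Step II (the nonlinear solution)} Take $\nu<\lambda<\nu'<\lambda_*$ with $\nu'\le(1+\theta)\nu$, and $c_1\in(c(\nu'),c)$. Choose $t_0$ so that $m'\ge c_1$ and the inequality in (\ref{vm}) hold for $t\ge t_0-h$. By (\ref{g}), $|\cL(u-v)|\le Ce^{\nu'x}$ from the initial time of $v$ up to $t_0$. Hence $|u-v|\le E:=Be^{\nu'(x+c(\nu')t)}$ on $[t_0-h,t_0]\times\R$, for some $B$. For large $a$, Lemma \ref{bar} applies to $v+E$ and $m+a$. Since $u$ is bounded, it yields $u\le Ce^{\nu(x+m(t))}$ for all $x$ and $t\ge t_0-h$. Then $|\cL(u-v)|\le Ce^{\nu'(x+m(t))}$, and (\ref{exp}) gives
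\begin{equation}\label{uv}
|u-v|\le Ce^{\nu'(x+m(t))},\qquad t\ge t_0.
\end{equation}
By (\ref{vm}) and (\ref{uv}), Lemma \ref{spr}(c) applies to $m+B_0$ for a large constant $B_0$. So every limit $U$ of $u(t_n+t,x-m(t_n))$ is a transition front with $Y(t)=-ct$ and $|U-e^{\lambda z}|\le Ce^{\nu'z}$, $z=x+ct$. By Proposition \ref{rig} and (\ref{as}), $U=\phi_c(z)$. As $\nu$ can be taken arbitrarily close to $\lambda$, (\ref{wt}) follows.
\end{proof}

\begin{proof}[Necessity of (\ref{cA}) and (\ref{cB})]
Suppose that (\ref{form}) holds for some $c\ge c_*$.

\step{Step I: $m(t)/t\to c$} Since $u_t$ is bounded for large $t$ and $\phi_c'>0$, we have $|m(t+s)-m(t)|\le C_0|s|+o(1)$ for bounded $s$. So each limit of $u(t_n+s,x-m(t_n))$ has the form $\phi_c(x+\sigma(s))$, where $\sigma\in C^1$, $|\sigma'|\le C_0$ and $\sigma(0)=0$. The equation for this limit reads
$$
(\sigma'(s)-c)\phi_c'(z)=g(\phi_c(z-\sigma(s)+\sigma(s-h)))-g(\phi_c(z-ch)).
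$$
Integration in $z$ gives $\sigma'(s)+\sigma(s)-\sigma(s-h)=c(1+h)$. Integration over $[0,S]$ then gives $|\sigma(S)-cS|\le C_0h^2$. Therefore $\limsup_{t\to\infty}|m(t+S)-m(t)-cS|\le C_0h^2$ for every $S>0$, and the claim follows.

\step{Step II: $\liminf x^{-1}\ln M(x)\ge\lambda$} Otherwise there are $\nu\in(0,\lambda)$ and $y_n\to-\infty$ with $\int_{y_n-1}^{y_n+1}\bar w_0\ge e^{\nu y_n}$. Let $\chi(x)=\max\{1-|x|,0\}$. By (\ref{two}), $u\ge C^{-1}e^{\nu y_n}\chi(x-y_n)$ for $t\in[2h,3h]$. Put $\omega=\mu(\nu)-\nu\mu'(\nu)>0$, and fix $\eps\in(0,\omega)$ with $c(\nu)-\eps/\nu>c$.

By (\ref{klow}), we can fix $T$ such that the solution $v_\chi$ of (\ref{lin}) with the initial function $\chi$ exceeds $2e^{(\omega-\eps)T}$ for $t\in[T-h,T]$, $|x+\mu'(\nu)T|\le1$. On $[0,T]$, the nonlinear solution with the initial function $a\chi$ differs from $av_\chi$ by $O(a^{1+\theta})$. So there is $a_0>0$ such that, for $a\le a_0$, the bound $u\ge a\chi(x-y)$ on a strip $[t-h,t]\times\R$ implies
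$$
u\ge ae^{(\omega-\eps)T}\chi(x-y+\mu'(\nu)T)\quad\mbox{on }[t+T-h,t+T]\times\R.
$$
Iterating, we find $u(t_n,x_n)\ge a_0$, where $t_n=\nu|y_n|/(\omega-\eps)+O(1)$ and
$$
x_n=y_n-\mu'(\nu)t_n+O(1)=-(c(\nu)-\eps/\nu)t_n+O(1).
$$
This contradicts (\ref{form}) and Step I.

\step{Step III: $\limsup x^{-1}\ln M(x)\le\lambda$ if $c>c_*$} Otherwise $M(-\ell)\le e^{-(1+d)\lambda\ell}$ for some $d>0$ and a sequence $\ell\to\infty$. By Step II, $M(y)\le e^{\lambda y+o(|y|)}$ as $y\to-\infty$. For $0<\nu<\lambda<\nu'$, integration by parts and the monotonicity of $M$ give
$$
B_1:=\int_{-\ell}^\infty e^{-\nu'y}\bar w_0\,dy\le e^{(\nu'-\lambda)\ell+o(\ell)},\qquad B_2:=\int_{-\infty}^{-\ell}e^{-\nu y}\bar w_0\,dy\le e^{-(1+d)(\lambda-\nu)\ell+o(\ell)}.
$$
By (\ref{two}), for $t\in[2h,3h]$ we have $u\le v:=CB_1e^{\nu'(x+c(\nu')t)}+CB_2e^{\nu(x+c(\nu)t)}$.

Fix $\beta$ with $1<\beta\lambda\,|\frac{dc}{d\lambda}(\lambda)|<1+d$. Take $\nu,\nu'$ close to $\lambda$, then $c_1\in(c(\nu'),c)$ close to $c(\nu')$, and then a small $\eps>0$. We obtain the assumptions of Lemma \ref{bar} on $\nu,\nu',c_1$, together with
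$$
(c-c_1)\beta-\eps>1-\lambda/\nu',\qquad(c(\nu)-c)\beta+\eps<(1+d)(\lambda/\nu-1).
$$
Let $m_1(t)=c_1(t-\beta\ell)+(c\beta-\eps)\ell$ for $0\le t\le\beta\ell$. Along $x=-m_1(t)$, the first term of $v$ decreases and the second increases. The last two inequalities show that they are exponentially small in $\ell$ at $t=0$ and at $t=\beta\ell$, respectively. So $v\le e^{\nu(x+m_1(t))}$ for $x+m_1(t)\le0$, when $\ell$ is large. Lemma \ref{bar} and Step I now give
$$
u(\beta\ell,-m(\beta\ell))\le Ce^{-\nu\eps\ell+o(\ell)}\to0,
$$
contrary to (\ref{form}). Theorem \ref{T1} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Here $x^{-1}\ln M(x)\to\lambda$, so only the last assertion needs proof. Let $v$ solve (\ref{lin}) with the initial function $w_0$. Let $y(t)$ solve $y'=\rho(\lambda)(y(t-h)-y(t))$ with $y(s)=A(s)e^{-\lambda cs}$ on $[-h,0]$. The quantity $y(t)+\rho(\lambda)\int_{t-h}^ty$ is conserved, and all non-zero characteristic roots have negative real parts. So $y(t)\to A_\infty$, as in \cite{ST22}. With $z=x+ct$, the function $y(t)e^{\lambda z}$ solves (\ref{lin}). For $\nu'\in(\lambda,\lambda_*)$ and each $\eps>0$, comparison gives
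$$
|v-y(t)e^{\lambda z}|\le\eps e^{\lambda z}+C_\eps e^{\nu'(x+c(\nu')t)}.
$$
Thus $ve^{-\lambda z}\to A_\infty$ uniformly on each half-line $z\le z_0$. This determines $m$ up to $o(1)$. Together with (\ref{uv}) and (\ref{form}), it yields (\ref{wt}) for $\nu=\lambda$.
\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{C2}}\label{S6}

Now $c=c_*=c_\#$, $\lambda=\lambda_*$, $\rho=\rho(\lambda)$ and $\phi=\phi_{c_*}$. The identity $\mu'(\lambda)=c$ means that $c-2\lambda+\rho ch=0$. If $w=e^{\lambda z}V(t,z)$, $z=x+ct$, then $\cL w=e^{\lambda z}\cA V$, where
$$
\cA V=V_t-V_{zz}-\rho chV_z+\rho\,(V(t,z)-V(t-h,z-ch)).
$$
On slowly varying functions, $\cA$ acts like $(1+\rho h)(\partial_t-D\partial_z^2)$, with $D=(1+\rho c^2h^2/2)/(1+\rho h)$. We first build barriers from solutions of this heat equation.

Fix $b>2j+1$ and $\alpha\in(0,1/8)$ with $2\alpha<b-2j-1$. For $s\ge1$, $\eta\ge0$ and $\xi=\eta/\sqrt s$, put
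$$
q(s,\eta)=s^{-(j+1)/2}\xi^j\big[N(1-s^{-\alpha})e^{-\xi^2/4D}+s^{-\alpha}(1+\xi)^{-b}\big].
$$
With $F(\xi)=\xi^j(1+\xi)^{-b}$, we have
$$
s^{(j+3)/2+\alpha}(q_s-Dq_{\eta\eta})=N\alpha\,\xi^je^{-\xi^2/4D}+\Big[-DF''-\frac\xi2F'-\Big(\frac{j+1}2+\alpha\Big)F\Big].
$$
The bracket is asymptotic to a positive multiple of $\xi^{j-b}$ as $\xi\to\infty$. If $j=1$, it is also positive at $\xi=0$. So we can fix $N=N(b,\alpha)$ such that the right-hand side is at least $\gamma(1+\xi)^{j-b}$.

Let $f\ge0$ be smooth, even and compactly supported, with $f(0)>0$. Let $p$ solve $p_s=Dp_{\eta\eta}$ for $s\ge1$, $\eta\in\R$, with $p(1,\eta)=\eta^jf(\eta)$. Then $p/\eta^j$ is smooth, even in $\eta$, and positive at $\eta=0$. As $s\to\infty$, uniformly in $\eta$,
$$
s^{j+1/2}p/\eta^j-d_0I(f)e^{-\eta^2/4Ds}\to0,\qquad I(f):=\int_0^\infty\eta^{2j}f\,d\eta,
$$
where $d_0>0$ depends only on $j$ and $D$. Take $\eps>0$; for the lower sign below, $\eps$ must be small, depending on $f$. For $t\ge T$ and $y\ge0$ define
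$$
P^\pm(t,y)=T^{-(j+1)/2}(p\pm\eps q)\big(t/T,\,y/\sqrt T\big),\qquad H^\pm=P^\pm/y^j.
$$
With constants independent of $T$, and for $k+l\le3$,
\begin{gather}
|\partial_t^k\partial_y^lP^\pm|\le Ct^{-(j+1)/2-k-l/2}(1+y/\sqrt t)^{j-b},\label{P1}\\
\pm(P^\pm_t-DP^\pm_{yy})\ge\gamma t^{-(j+3)/2-\alpha}(1+y/\sqrt t)^{j-b},\label{P2}\\
H^\pm(t,y)=H^\pm(t,0)\big(1\mp k_t^\pm y+O(y^2/t)\big),\qquad\gamma t^{-5/8}\le k_t^\pm\le Ct^{-1/2},\label{P3}
\end{gather}
and $t^{j+1/2}H^\pm(t,0)$ lies between two positive constants.

Fix $K_1\ge\max\{3/(\theta\lambda),1/\varsigma\}$ and put
$$
\ell=\ell(t)=K_1\ln t,\qquad m^\pm(t)=ct+\lambda^{-1}\ln H^\pm(t,\ell),\qquad\zeta=x+m^\pm(t).
$$
For large $T$ we have $|(m^\pm)'-c|\le C/t$. Moreover,
\begin{equation}\label{mpm}
m^\pm(t)-ct+\frac{2j+1}{2\lambda}\ln t\to\frac1\lambda\ln(d_0I(f)\pm\eps N),\qquad t\to\infty.
\end{equation}
Finally, let $\omega$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

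\begin{lemma}\label{log}
For each sufficiently large $K_2$ and all sufficiently large $T$, there are continuous functions $w^\pm$ on $[T,\infty)\times\R$ such that
\begin{equation}\label{wpm}
w^\pm=\begin{cases}
A_*e^{\lambda(x+ct)}P^\pm(t,-\zeta),&\zeta\le-\ell-1,\\
\phi(\zeta+O(t^{-1/4}))\pm K_2t^{-1}\omega(\zeta),&\zeta\ge-\ell-1,
\end{cases}
\end{equation}
and with the following property. If a bounded solution lies below $w^+$ (above $w^-$) for $t\in[T,T+h]$, then it does so for all $t\ge T$.
\end{lemma}
\begin{proof}
We omit the superscripts $\pm$ where possible.

\step{Step I (outer function)} Let $w_o=A_*e^{\lambda(x+ct)}P(t,y)$, where $y=-\zeta\ge\ell-1$. At the delayed point, $y$ is replaced by $y+ch+O(1/t)$. Taylor's formula and (\ref{P1}) give
$$
A_*^{-1}e^{-\lambda(x+ct)}\cL w_o=(1+\rho h)(P_t-DP_{yy})+O\big(t^{-(j+4)/2}(1+y/\sqrt t)^{j-b}\big).
$$
Since $|w_o^h|\le Ct^{-\lambda K_1/2}$, we have $|g(w_o^h)-rw_o^h|\le Ct^{-3/2}|w_o^h|$, which is an error of the same order. By (\ref{P2}), $\pm\cN w_o\ge0$ for large $T$.

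\step{Step II (inner function)} Put $\delta_t=K_2/t$ and $\sigma=1/(8K_1)$. For $\zeta\ge-\ell-ch-2$ let
$$
w_i=\phi(\Theta)\pm\delta_t\omega(\zeta),\qquad\Theta=\zeta\pm\delta_t\beta(\zeta).
$$
Here $\beta(+\infty)=0$, $\beta'>0$ and $\beta''=-\varkappa\beta'$. The continuous function $\varkappa$ takes values in $[\sigma,K]$; it equals $\sigma$ for $\zeta\le-R-1$ and $K$ for $\zeta\ge-R$. We shall choose $R$, $\beta'(R)$, $K$, $K_2$ and $T$, in this order. In the region considered, $\delta_t(|\beta|+\beta')=O(t^{-7/8})$. The profile equation gives, for $\zeta\ge-\ell-1$,
$$
\pm\cN w_i\ge\delta_t\beta'\big[(\varkappa+c)\phi'-2\phi''\big](\Theta)\pm\big[g(\phi(\Theta-ch))-g(\phi(\Theta^h))\big]-\frac Ct\big(\phi'+|\phi''|\big)(\Theta)+\mathcal E,
$$
where $\mathcal E$ collects the terms due to $\omega$. We have $\mathcal E=0$ for $\zeta\le0$ and $\mathcal E\ge-C\delta_t$ everywhere. Since $g'(\kappa)<1$, we also have $\mathcal E\ge2\gamma_0\delta_t$ for $\zeta\ge R$, with $\gamma_0>0$, if $R$ is large. By the concavity of $\beta$,
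$$
\pm(\Theta-ch-\Theta^h)\ge ch\,\delta_t\beta'(\zeta)-C/t.
$$
Once $T$ is large, the constants $C$ here do not depend on $\beta$ or $K_2$.

By (\ref{as}), $\phi''/\phi'\to\lambda$ and $(g\circ\phi)'(\cdot-ch)/\phi'\to\rho$ at $-\infty$. Since $g\circ\phi$ is increasing and $c-2\lambda+\rho ch=0$, we can fix $R$ so that
$$
\pm\cN w_i\ge\phi'(\Theta)\,(\delta_t\beta'\sigma/2-C/t),\qquad\zeta\le-R.
$$
Next, fix $\beta'(R)>0$ with $2\beta'(R)\sup|\phi''|\le\gamma_0$. Then $\pm\cN w_i\ge\gamma_0\delta_t-C/t$ for $\zeta\ge R$. For $|\zeta|\le R$, $\phi'(\Theta)$ has a positive lower bound and $\beta'\ge\beta'(R)$. So a large $K$ gives $\pm\cN w_i\ge\delta_t-C/t$ there. All three bounds are non-negative when $K_2$ is large.

\step{Step III (matching)} In the window $|\zeta+\ell|\le ch+2$, (\ref{as}) and (\ref{P3}) give
$$
w_i=A_*|\zeta|^je^{\lambda\zeta}\big(1+O(t^{-7/8})\big),\qquad w_o=A_*|\zeta|^je^{\lambda\zeta}\big(1\pm k_t(\zeta+\ell)+O(\ell^2/t)\big).
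$$
Hence $\pm(w_o-w_i)$ has the sign of $\zeta+\ell$ at the points of the window where $|\zeta+\ell|\ge1/2$. In the window, let $w^+=\min\{w_i,w_o\}$ and $w^-=\max\{w_i,w_o\}$. To its left let $w^\pm=w_o$, and to its right let $w^\pm=w_i$. Then (\ref{wpm}) holds.

At each point, $w^+$ equals one of the two branches, and that branch is a super-solution there. It also dominates $w^+$ near the point and at the delayed point. The symmetric statement holds for $w^-$. So the proof of the comparison principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, (\ref{wt}) holds with some $m$. Put
$$
\zeta_0=x+ct-\frac{2j+1}{2\lambda}\ln t.
$$
We must show that $x+m(t)-\zeta_0$, a function of $t$ alone, has a finite limit.

\step{Step I (rough bounds)} Apply Lemma \ref{log} with $b=b_0:=a+j$ and some fixed $f,\eps,K_2,T$. For $t\in[T,T+h]$ and some $\delta>0$, the function $w^+$ is positive, exceeds $\kappa+\delta$ for large $x$, and is at least $C^{-1}|x|^{-a}e^{\lambda x}$ for $x\le-1$. On the same strip $w^-\le\kappa-\delta$, and $w^-\le0$ for large negative $x$.

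The assumed bound on $w_0$ persists for $u$ on bounded time intervals, by (\ref{rep}) with $L$ in place of $r$. Recall also Lemma \ref{spr}(b) and $\limsup_t\sup_xu\le\kappa$. It follows that suitable translates of $w^\pm$, in $t$ and $x$, enclose $u$ on a strip of width $h$, and hence for all later times. By (\ref{mpm}) and (\ref{wpm}), there is $C_1$ such that, for large $t$,
\begin{align}
u&\le\phi(\zeta_0+C_1)+C_1t^{-1}\omega(\zeta_0+C_1),&&\zeta_0\in\R,\label{r1}\\
u&\ge\phi(\zeta_0-C_1)-C_1t^{-1}\omega(\zeta_0+C_1),&&\zeta_0\ge-\sqrt t,\label{r2}\\
u&\le C_1|\zeta_0|^je^{\lambda\zeta_0}(1+|\zeta_0|/\sqrt t)^{-b_0},&&\zeta_0\le-1.\label{r3}
\end{align}

\step{Step II (a limit at the diffusive scale)} From now on $T\to\infty$. Let $V(t,z)=T^{(j+1)/2}e^{-\lambda z}u(t,z-ct)$. Fix $\eta_0>0$ and a small $\delta>0$, and put $z_0=-\eta_0\sqrt T$, $t_0=(1-\delta)T$. For $T/2\le t\le2T$ and $|z-z_0|\le\frac23\eta_0\sqrt T$, (\ref{r3}) gives $0\le V\le C_2$ and $\cA V=O(e^{-\gamma\sqrt T})$. Let $V_1$ solve $\cA V_1=0$ for $t>t_0$, with $V_1=\min\{V,C_2\}$ on $[t_0-h,t_0]\times\R$.

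Both $\cA(z-z_0)^2$ and $\cA t$ are constants, and the second is positive. So, for suitable $C_3,C_4$ independent of $\delta$ and $T$, comparison in the region $|z-z_0|\le\eta_0\sqrt T/2$ gives
$$
|V-V_1|\le C_3T^{-1}\big[(z-z_0)^2+C_4(t-t_0+h)\big],\qquad t_0\le t\le T+h.
$$
In the representation of $V_1(T,\cdot)$ by (\ref{rep}) and (\ref{tilt}), the terms with $\tau<\delta T/(2+2\rho h)$ contribute an exponentially small amount. The other terms are Gaussian convolutions of bounded total weight, so their sum has Lipschitz constant at most $C/\sqrt{\delta T}$. Also, Lemma \ref{rat}, applied to $e^{\lambda z}(1+V_1)$, shows that $V_1(T+s,z)-V_1(T,z)\to0$ uniformly for $s\in[0,h]$, $z\in\R$.

Therefore the oscillation of $V$ on $[T,T+h]\times\{|z-z_0|\le\delta\sqrt T\}$ is at most $C\sqrt\delta+o(1)$, locally uniformly in $\eta_0$. By the Arzel\`a--Ascoli argument, there are a sequence $T\to\infty$ and a continuous function $W\ge0$ on $(0,\infty)$ such that
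\begin{equation}\label{W}
\frac{u(t,x)}{A_*|\zeta_0|^je^{\lambda\zeta_0}}\to W(\eta),\qquad\zeta_0=-\eta\sqrt T,
\end{equation}
uniformly for $t\in[T,T+h]$ and $\eta$ in compact subsets of $(0,\infty)$. By (\ref{r2}) and (\ref{r3}), $W\ge e^{-\lambda C_1}$ on $(0,1]$ and $W\le C(1+\eta)^{-b_0}$. Thus $0<I(W)<\infty$.

\step{Step III (sharp bounds)} Fix $b\in(2j+1,b_0)$ and $\eps'>0$. For the upper barrier, take $\eps=\eps'$. Choose $\eta_2$ so large that $A_*^{-1}C_1(1+\eta/2)^{-b_0}\le\frac\eps2(1+\eta)^{-b}$ for $\eta\ge\eta_2$. Then choose $f=f^+$ and $\eta_1\in(0,1)$ with
$$
f^+=e^{\lambda(C_1+1)}\ \mbox{on }[0,\eta_1],\qquad f^+\ge W\ \mbox{on }[\eta_1,\eta_2],\qquad I(f^+)\le I(W)+\eps'.
$$
For the lower barrier, decreasing $\eta_1$ if necessary, choose $f=f^-$ with
$$
f^-=e^{-\lambda(C_1+1)}\ \mbox{on }[0,\eta_1],\qquad f^-\le W,\qquad I(f^-)\ge I(W)-\eps',
$$
and then a small $\eps\le\eps'$. In both cases take $K_2\ge C_1$ as in Lemma \ref{log}.

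We claim that $w^-\le u\le w^+$ for $t\in[T,T+h]$, when $T$ is a large term of the sequence in (\ref{W}). On this strip, $\zeta=\zeta_0+\lambda^{-1}\ln(f^\pm(0)\pm\eps)+o(1)$, so $\pm(\zeta-\zeta_0)\ge C_1+1+o(1)$.

For $\zeta\ge-\ell-1$, the claim follows from (\ref{wpm}), (\ref{r1}) and (\ref{r2}). For the lower bound, note that $\omega(\zeta)<\omega(\zeta_0+C_1)$ only on a bounded range of $\zeta_0$, where the gap between the two values of $\phi$ exceeds $C_1/t$. For $\zeta\le-\ell-1$ and $\eta=|\zeta_0|/\sqrt T$ we have, uniformly,
$$
\frac{w^\pm}{A_*|\zeta_0|^je^{\lambda\zeta_0}}=f^\pm(\eta)\pm(\eps+o(1))(1+\eta)^{-b}.
$$
Here the claim follows from (\ref{r1}), (\ref{r2}) and (\ref{as}) if $\eta\le\eta_1$, and from (\ref{W}) if $\eta$ lies in a compact subset of $[\eta_1,\infty)$. For $\eta\ge\eta_2$ the upper bound follows from (\ref{r3}). Outside the support of $f^-$ we have $w^-\le0$.

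By Lemma \ref{log}, $w^-\le u\le w^+$ for all $t\ge T$. By (\ref{form}) and (\ref{wpm}), $m^-(t)-o(1)\le m(t)\le m^+(t)+o(1)$ as $t\to\infty$. Since $\eps'$ is arbitrary, (\ref{mpm}) proves the theorem with $x_\infty=\lambda^{-1}\ln(d_0I(W))$.

\step{Step IV} If $g(u)\le ru$, then $c_*=c_\#$ by \cite[Proposition 1]{TPT}. For $\nu\in(0,\lambda)$, the profile equation gives
$$
(\nu^2-c\nu-1+re^{-\nu ch})\int_\R e^{-\nu z}\phi\,dz=e^{-\nu ch}\int_\R e^{-\nu z}(r\phi-g(\phi))\,dz.
$$
As $\nu\to\lambda$, the right-hand side has a positive limit, and the first factor on the left is $O((\lambda-\nu)^2)$. If $j=0$, the integral on the left is $O((\lambda-\nu)^{-1})$, which is impossible. So $j=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We have $u\le K:=\max\{\sup w_0,\sup g\}$. Put $g_+(s)=\min\{rs,K+s/2\}$. Let $g_-=g$ on $[0,s_0]$ and $g_-(s)=g(s_0)+\eps(1-e^{s_0-s})$ for $s\ge s_0$. For small $s_0>0$, and then small $\eps>0$, the functions $g_\pm$ satisfy {\bf(H)}, are subtangential with $g_\pm'(0)=r$, and $g_-\le g\le g_+$ on $[0,K]$. So $u$ lies between the solutions of the two monotone equations with the initial function $w_0$. Theorem \ref{T2} applies to both of them with $j=1$. The assertion follows for every $\delta$ below the positive fixed point of $g_-$.
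\end{proof}

\end{document}
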